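\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[An explicit bounded non-closed diagonal orbit]{An explicit bounded non-closed diagonal orbit over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05; Secondary 37C85, 11J61}
\keywords{diagonal orbit, function field, product of linear forms}

\begin{abstract}
Huang and Shi proved that the diagonal group has a relatively compact orbit on $\SL_4\big(\F(\!(t^{-1})\!)\big)/\SL_4(\F[t])$ that is not closed, for finite fields $\F$ of characteristic $3,5,7$ or $11$. We give a short elementary proof, valid in every odd characteristic. It exhibits the orbit explicitly and uses no counterexample to the $t$-adic Littlewood conjecture.
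\end{abstract}

\maketitle

\section{Introduction}

Diagonal actions of rank at least two are expected to have very few bounded orbits, where \emph{bounded} means relatively compact. For real lattices this is made precise by a conjecture of Margulis \cite{Margulis}, whose three-dimensional case goes back to Cassels and Swinnerton-Dyer \cite{CSD} and would settle Littlewood's conjecture.

\begin{conj}\label{conj;real}
For $n\ge 3$, every bounded orbit of the full diagonal group on $\SL_n(\R)/\SL_n(\Z)$ is compact.
\end{conj}

Huang and Shi \cite{HS} discovered that the corresponding statement over function fields is false. Fix a finite field $\F$ of odd characteristic $p$, put $\K=\F(\!(t^{-1})\!)$, and normalize the absolute value of $\K$ by $|t|=p$. We give a direct proof of the following theorem, which they obtained for $p=3,5,7,11$.

\begin{thm}\label{thm;main}
For every finite field $\F$ of odd characteristic, the group $D$ of diagonal matrices in $\SL_4(\K)$ has an orbit on $\SL_4(\K)/\SL_4(\F[t])$ that is bounded and not closed.
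\end{thm}

The argument of \cite{HS} starts from the counterexamples to the $t$-adic Littlewood conjecture found, with computer assistance, by Adiceam--Nesharim--Lunnon \cite{ANL} and Garrett--Robertson \cite{GR}. These series are shown to be transcendental by Christol's theorem and are converted into bounded trajectories of a cone. An analysis of compact orbits and their stabilizers then locates a non-closed orbit in the limit set. The input has since been improved. Adiceam--Badziahin \cite{AB} treated $p\equiv3\pmod 4$ without a computer, and Lai--Sprang \cite{LS} gave a much shorter argument for all odd $p$. Badziahin--Pavlenkov--Zorin \cite{BPZ} produced uncountably many counterexamples, hence transcendental ones. So the method of \cite{HS} now reaches every odd $p$, and our contribution is the proof and the example rather than the range of characteristics.

We avoid the $t$-adic Littlewood conjecture, transcendence and limit sets altogether. Section \ref{sec;lattice} writes down one lattice in $\K^4$. Section \ref{sec;values} shows that on its nonzero vectors the product of the four coordinates has absolute value at least $p^{-2}$, and takes infinitely many values of absolute value exactly $p^{-2}$. The first fact makes the orbit bounded and the second prevents it from being closed, as we explain in Section \ref{sec;orbit}. The only theorems quoted are Mahler's compactness criterion and the Baire category theorem.

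Several ideas are borrowed. The relation between diagonal orbits and products of linear forms is classical \cite{CSD,Margulis}. The substitution $t=x+x^{-1}$ below, which trades two places in dimension two for one place in dimension four, is a form of the restriction of scalars in \cite{HS}. The induction in Lemma \ref{lem;lower} is inspired by the descent of Lai and Sprang \cite{LS}, who combine a functional equation under squaring of the variable with parity and quadratic non-residues. They work with an infinite sum at one place, while we work with infinite products at two places. Our products are generalized Thue--Morse functions, which Badziahin \cite{Badziahin} studied in connection with the $t$-adic Littlewood conjecture.

\section{A Lattice Defined by Two Infinite Products}\label{sec;lattice}

Here we define the lattice and derive a functional equation for the product of its coordinates.

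The power series $x/(1+x^2)=x-x^3+\cdots$ is invertible under composition, so we may write
\[
\K=\F(\!(x)\!),\qquad t=x+x^{-1},\qquad |x|=p^{-1}.
\]
For $f\in\K$ we have $|f(-x)|=|f(x)|$ and $|f(x^2)|=|f(x)|^2$. We call a series \emph{even} if $f(-x)=f(x)$.

Fix a non-square $\zeta\in\F$ and let $\E=\F(\omega)$, where $\omega^2=\zeta$. We write each $f\in\E(\!(x)\!)$ as $f=f_1+\omega f_2$ with $f_1,f_2\in\K$, and in this way identify $\E(\!(x)\!)$ with $\K^2$. Put $Q(f)=f_1f_2$. Since $\omega f=\zeta f_2+\omega f_1$, we have
\begin{equation}\label{eq;homogeneous}
Q(cf)=c^2Q(f)\qquad\text{for } c\in\K\cup\omega\K .
\end{equation}

Let
\[
F(x)=\prod_{k\ge0}\big(1+\omega x^{2^k}\big),\qquad
G(x)=\prod_{k\ge0}\big(1+\omega^{-1}x^{2^k}\big).
\]
On the ring $R=\E[x,x^{-1}]$ define
\[
\phi:R\to\E(\!(x)\!)^2=\K^4,\qquad
\phi(v)=\big(v(x)F(x),\ v(x^{-1})G(x)\big).
\]
Our lattice is $\phi(R)$.

\begin{lem}\label{lem;lattice}
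We have $\phi(R)=g\,\F[t]^4$ for some $g\in\GL_4(\K)$.
\end{lem}

\begin{proof}
The relations $x^2=tx-1$ and $x^{-1}=t-x$ show that $1,\omega,x,\omega x$ generate $R$ as an $\F[t]$-module. The map $\phi$ is $\E[t]$-linear, because $t$ is fixed by $x\mapsto x^{-1}$. The vectors $\phi(1)=(F,G)$ and $\phi(x)=(xF,x^{-1}G)$ are independent over $\E(\!(x)\!)$. Hence $\phi(1),\phi(\omega),\phi(x),\phi(\omega x)$ are independent over $\K$, and we take them as the columns of $g$.
\end{proof}

The product of the four coordinates of $\phi(v)$ is
\[
P[v]=Q\big(v(x)F(x)\big)\,Q\big(v(x^{-1})G(x)\big)\in\K .
\]

\begin{lem}\label{lem;equation}
Let $v\in R$ and $w=(1+\omega x)v$. Then
\begin{equation}\label{eq;first}
P[v]=\zeta^{-1}x^2\,Q\big(w(x)F(x^2)\big)\,Q\big(w(x^{-1})G(x^2)\big).
\end{equation}
If moreover $w(x)=h(x)u(x^2)$ with $h\in\F[x,x^{-1}]$ and $u\in R$, then
\begin{equation}\label{eq;second}
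P[v](x)=\zeta^{-1}x^2\,h(x)^2h(x^{-1})^2\,P[u](x^2).
\end{equation}
\end{lem}

\begin{proof}
Splitting off the first factors of $F$ and $G$ gives
\[
v(x)F(x)=w(x)F(x^2),\qquad
v(x^{-1})G(x)=\omega^{-1}x\,w(x^{-1})G(x^2).
\]
Now \eqref{eq;homogeneous} with $c=\omega^{-1}x$ gives \eqref{eq;first}. Using it again with $c=h(x)$ and $c=h(x^{-1})$ gives \eqref{eq;second}.
\end{proof}

\section{Values of the Product of Coordinates}\label{sec;values}

This section establishes the two properties of $P$ on which Theorem \ref{thm;main} rests. For $0\ne v\in R$, let $\ell(v)$ be the largest exponent of $x$ occurring in $v$ minus the smallest. Then $\ell(uv)=\ell(u)+\ell(v)$, and
\begin{equation}\label{eq;width}
|h(x)h(x^{-1})|=p^{\ell(h)}\ge1\qquad\text{for }0\ne h\in\F[x,x^{-1}].
\end{equation}

\begin{lem}\label{lem;lower}
For every nonzero $v\in R$ we have $|P[v]|\ge p^{-2}$.
\end{lem}

\begin{proof}
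For $f\in\E(\!(x)\!)$ consider the determinant
\[
\Delta[f]=f_1(x)f_2(-x)-f_2(x)f_1(-x)
\]
of the vectors $f(x),f(-x)\in\K^2$. The ultrametric inequality gives $|\Delta[f]|\le|Q(f)|$. Multiplication by $c\in\E(\!(x)\!)$ is a $\K$-linear map of determinant $c_1^2-\zeta c_2^2$, so $\Delta[cf]=(c_1^2-\zeta c_2^2)\Delta[f]$ when $c$ is even. Therefore
\begin{equation}\label{eq;det}
|Q(cf)|\ge|\Delta[cf]|=|\Delta[f]|\qquad\text{for }c\in1+x^2\E[\![x^2]\!].
\end{equation}

We argue by strong induction on $\ell(v)$. Let $w=(1+\omega x)v$ and $\delta=\Delta[w]\in\F[x,x^{-1}]$.

Suppose first that $\delta\ne0$. Apply \eqref{eq;det} to both factors $Q$ in \eqref{eq;first}, noting that $\Delta[w(x^{-1})]=\delta(x^{-1})$. By \eqref{eq;width},
\[
|P[v]|\ge p^{-2}\,|\delta(x)\delta(x^{-1})|\ge p^{-2}.
\]

Suppose now that $\delta=0$. Then $w_1/w_2\in\F(x)\cup\{\infty\}$ is fixed by $x\mapsto-x$. As $p$ is odd, it equals $u_1(x^2)/u_2(x^2)$ for some coprime $u_1,u_2\in\F[x]$, where we take $(u_1,u_2)=(1,0)$ if $w_2=0$. With $u=u_1+\omega u_2$ we obtain
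\[
(1+\omega x)v(x)=w(x)=h(x)u(x^2)
\]
for some nonzero $h\in\F(x)$. In fact $h\in\F[x,x^{-1}]$, since a B\'ezout relation $au_1+bu_2=1$ gives $h=a(x^2)w_1+b(x^2)w_2$.

Evaluating at $x=-\omega^{-1}$ gives $h(-\omega^{-1})u(\zeta^{-1})=0$. The elements $u_1(\zeta^{-1})$ and $u_2(\zeta^{-1})$ lie in $\F$ and are not both zero, so $u(\zeta^{-1})\ne0$. Thus $h$ has the root $-\omega^{-1}\notin\F$, which forces $\ell(h)\ge2$. From $1+\ell(v)=\ell(h)+2\ell(u)$ we get $\ell(u)<\ell(v)$. In particular, this case does not occur when $\ell(v)=0$. By \eqref{eq;second}, \eqref{eq;width} and the induction hypothesis,
\[
|P[v]|=p^{-2}\,p^{2\ell(h)}\,|P[u]|^2\ge p^{-2}\,p^{4}\,p^{-4}=p^{-2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem;infinite}
The set $\{P[v]:v\in R\}\subset\K$ has infinitely many elements of absolute value $p^{-2}$.
\end{lem}

\begin{proof}
For $u\in R$ let $v=(1-\omega x)u(x^2)$. Then \eqref{eq;second} applies with $h=1-\zeta x^2$ and gives $P[v]=T(P[u])$, where $T:\K\to\K$ is defined by
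\[
(Tf)(x)=\zeta^{-1}x^2(1-\zeta x^2)^2(1-\zeta x^{-2})^2f(x^2).
\]
So our set contains $T^k(P[1])$ for every $k\ge0$. Modulo $x^3$ we have $F\equiv1+\omega(x+x^2)$ and $G\equiv1+\omega\zeta^{-1}(x+x^2)$, whence
\[
P[1]=\zeta^{-1}(x^2+2x^3+\cdots).
\]
Since $|P[1]|=p^{-2}$ and $|Tf|=p^2|f|^2$, all the iterates have absolute value $p^{-2}$. The map $T$ is injective, so if two iterates were equal we would have $P[1]=T^k(P[1])$ for some $k\ge1$. But every series in the image of $T$ is even, and $P[1]$ is not.
\end{proof}

\section{The Orbit Is Bounded and Not Closed}\label{sec;orbit}

It remains to translate the last two lemmas into dynamics. We identify $X=\SL_4(\K)/\SL_4(\F[t])$ with the set of lattices $g\,\F[t]^4$, $g\in\SL_4(\K)$. Each of them meets any bounded subset of $\K^4$ in a finite set. For $y\in\K^4$ let $\|y\|=\max_i|y_i|$ and $N(y)=y_1y_2y_3y_4$. The function $N$ is $D$-invariant. We use Mahler's criterion over function fields (see, for example, \cite{Ghosh}): a set $Y\subset X$ is bounded if and only if
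\[
\inf\{\|y\|:\ 0\ne y\in\Lambda,\ \Lambda\in Y\}>0 .
\]

\begin{proof}[Proof of Theorem \ref{thm;main}]
Take $g$ as in Lemma \ref{lem;lattice}, let $\lambda=(\det g)^{-1}$, and put
\[
\Lambda=\diag(\lambda,1,1,1)\,\phi(R)\in X,\qquad \varepsilon=|\lambda|\,p^{-2}.
\]
The values of $N$ on $\Lambda\setminus\{0\}$ are the elements $\lambda P[v]$ with $0\ne v\in R$. By Lemma \ref{lem;lower},
\[
\|dy\|^4\ge|N(dy)|=|N(y)|\ge\varepsilon
\qquad\text{for } d\in D,\ 0\ne y\in\Lambda .
\]
Hence $D\Lambda$ is bounded.

Suppose that $D\Lambda$ is closed, and therefore compact. As $D$ is $\sigma$-compact, Baire's theorem gives a compact $C_0\subset D$ such that $C_0\Lambda$ has nonempty interior in $D\Lambda$. Finitely many $D$-translates of this interior cover $D\Lambda$, so $D\Lambda=C\Lambda$ for some compact $C\subset D$.

Let $y\in\Lambda$ satisfy $|N(y)|=\varepsilon$. Choose $d\in D$ with $dy=(N(y),1,1,1)$, and then $a\in C$ with $d\Lambda=a\Lambda$. The vector
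\[
y'=a^{-1}dy=a^{-1}(N(y),1,1,1)
\]
belongs to $\Lambda$ and to a bounded set independent of $y$. Thus there are only finitely many possibilities for $y'$, and so for $N(y)=N(y')$. This contradicts Lemma \ref{lem;infinite}. Hence $D\Lambda$ is not closed.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AB}
F.~Adiceam and D.~Badziahin.
\newblock On the $P(t)$-adic Littlewood conjecture in characteristics $\ell\equiv3\pmod4$.
\newblock Preprint, 2025.

\bibitem{ANL}
F.~Adiceam, E.~Nesharim, and F.~Lunnon.
\newblock On the $t$-adic Littlewood conjecture.
\newblock {\em Duke Math. J.}, 170(10):2371--2419, 2021.

\bibitem{Badziahin}
D.~Badziahin.
\newblock On $t$-adic Littlewood conjecture for generalised Thue--Morse functions.
\newblock arXiv:2001.01422, 2020.

\bibitem{BPZ}
D.~Badziahin, V.~Pavlenkov, and E.~Zorin.
\newblock Positive logarithmic Hausdorff measures of exceptional sets for the $p$-adic and $t$-adic Littlewood conjectures.
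\newblock arXiv:2608.22078, 2026.

\bibitem{CSD}
J.~W.~S. Cassels and H.~P.~F. Swinnerton-Dyer.
\newblock On the product of three homogeneous linear forms and indefinite ternary quadratic forms.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 248:73--96, 1955.

\bibitem{GR}
S.~Garrett and S.~Robertson.
\newblock Counterexamples to the $p(t)$-adic Littlewood conjecture over small finite fields.
\newblock arXiv:2405.14454, 2024.

\bibitem{Ghosh}
A.~Ghosh.
\newblock Metric Diophantine approximation over a local field of positive characteristic.
\newblock {\em J. Number Theory}, 124(2):454--469, 2007.

\bibitem{HS}
Q.~Huang and R.~Shi.
\newblock Bounded diagonal orbits in homogeneous spaces over function fields.
\newblock {\em J. Mod. Dyn.}, 22:309--320, 2026.
\newblock We refer to the version arXiv:2504.17644.

\bibitem{LS}
L.~Lai and J.~Sprang.
\newblock On the $P(t)$-adic Littlewood conjecture in odd characteristics.
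\newblock arXiv:2606.00633, 2026.

\bibitem{Margulis}
G.~Margulis.
\newblock Problems and conjectures in rigidity theory.
\newblock In {\em Mathematics: frontiers and perspectives}, pages 161--174. Amer. Math. Soc., Providence, RI, 2000.

\end{thebibliography}

\end{document}
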